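\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha*}{Theorem A}
\newtheorem*{thb*}{Theorem B}
\newtheorem*{thc*}{Theorem C}
\newtheorem*{thd*}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Harmonic self-maps of $\SU(3)$ of every odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every odd integer is the Brouwer degree of infinitely many pairwise non-congruent harmonic self-maps of $\SU(3)$ with its biinvariant metric. The maps have cohomogeneity one, and no other non-zero degree occurs for maps of cohomogeneity one. We also show that the harmonic self-maps found by Siffert have degree $\pm1$ or $\pm3$, which answers a question of hers.
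\end{abstract}

\maketitle

\section*{Introduction}

We equip $\SU(3)$ with the biinvariant metric $\langle X,Y\rangle=\re\tr(XY^*)$. Its harmonic self-maps are the smooth critical points of
$$E(u)=\int_{\SU(3)}\lvert du\rvert^2 .$$
We ask which integers are Brouwer degrees of such maps.

Siffert \cite{siffert} studied this problem for the cohomogeneity one action $(h,g)\mapsto hgh\tp$ of $\SU(3)$ on itself. She showed that each solution of
\begin{equation}\label{bvp}
\begin{gathered}
\tfrac{d}{dt}\bigl(\sin^2t\cos^2t\;\dot r\bigr)=2\sin r\,(\cos^3t-\sin^2t\cos r),\\
r(0)=0,\qquad r(\tfrac\pi2)=(2\ell+1)\tfrac\pi2,\quad \ell\in\Z,
\end{gathered}
\end{equation}
gives an equivariant harmonic self-map $\psi_r$ of degree $2\ell+1$. She constructed infinitely many solutions with $\lvert\deg\psi_r\rvert\geq3$ and proved that $\lvert\deg\psi_r\rvert\leq7$ for all solutions. To our knowledge, no harmonic self-map of $\SU(3)$ of larger degree was known.

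\subsection*{Construction of harmonic maps}
Our main result gives an infinite family in each odd degree.

\begin{tha*}
For every odd integer $d$ there is a sequence of smooth harmonic self-maps of $\SU(3)$ of Brouwer degree $d$ whose energies increase strictly to $\frac{43}{24}E(\id)$.
\end{tha*}

Since the energies are distinct, no two maps in the sequence differ by isometries of the domain and the target. The maps intertwine two cohomogeneity one actions of $\SU(2)\times\SU(2)\times\Sph^1$, both of which depend on $d$. Theorem\,A is proved in Section\,\ref{sec3}.

\subsection*{Brouwer degree}
On the basis of numerical experiments, Siffert asked whether the degrees $\pm5$ and $\pm7$ can be excluded for her maps \cite[Section 2.6]{siffert}. They can.

\begin{thb*}
Every solution $r$ of \eqref{bvp} satisfies $\deg\psi_r\in\{\pm1,\pm3\}$.
\end{thb*}

We say that a smooth self-map of $\SU(3)$ has \emph{cohomogeneity at most one} if it intertwines two isometric actions of a compact Lie group, and the action on the domain has an orbit of codimension at most one. Within this class, Theorem\,A realizes every possible non-zero degree.

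\begin{thc*}
The degree of a self-map of $\SU(3)$ of cohomogeneity at most one is zero or odd. Hence the degrees of the harmonic self-maps of cohomogeneity at most one are precisely zero and the odd integers.
\end{thc*}

The degrees of continuous self-maps of $\SU(3)$ are the odd integers and the multiples of four, see \cite{wang}. We do not know whether the non-zero multiples of four are degrees of harmonic maps. By Theorem\,C such maps would have less symmetry than the ones considered here. Theorems B and C are proved in Section\,\ref{sec4}.

\subsection*{Limit configuration}
The energy bound in Theorem\,A does not depend on $d$. It is the energy of the following singular map. For $g\in\SU(3)$ with $\lvert g_{33}\rvert<1$, let $u_\infty(g)$ be the unique element of $\SU(3)$ whose third column and third row are
$$-\frac{(g_{13},g_{23},0)\tp}{\sqrt{1-\lvert g_{33}\rvert^2}}\qquad\text{and}\qquad\frac{(\bar g_{32},-\bar g_{31},0)}{\sqrt{1-\lvert g_{33}\rvert^2}} .$$

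\begin{thd*}
Let $u_j$ be maps constructed in the proof of Theorem\,A with $\lvert\deg u_j\rvert\to\infty$. Then a subsequence converges strongly in $W^{1,2}$ to the composition of $u_\infty$ with an isometry.
\end{thd*}

This is shown in Section\,\ref{sec5}. Before the proofs, Section\,\ref{sec1} reviews earlier work and states the general results that we use, and Section\,\ref{sec2} reduces the construction to a variational problem for curves.

\section{Equivariant harmonic maps}
\label{sec1}

\textbf{Reduction by symmetry.}
Smith \cite{smith} obtained harmonic self-maps of $\Sph^n$, $n\leq7$, of all degrees by solving an ordinary differential equation. Ding \cite{ding} treated this equation variationally, and Gastel \cite{gastel} used torus actions to reach infinitely many degrees in each dimension. Harmonic maps between cohomogeneity one manifolds were studied by Urakawa \cite{urakawa}, by P\"uttmann and Siffert \cite{ps}, and by Siffert \cite{siffert26}. The maps in \cite{siffert,ps} are reparametrizations of P\"uttmann's $k$-maps \cite{puttmann}. They send a normal geodesic to itself, so the unknown is a real function. In our setting the unknown is an arbitrary curve in $\SU(3)$. Actions of the type that we use are familiar from the cohomogeneity one Eschenburg spaces.

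\medskip

\textbf{Infinite families.}
Bizo\'n and Chmaj \cite{BC} found infinite families of harmonic self-maps of $\Sph^3,\dots,\Sph^6$. Corlette and Wald \cite{CW} explained them by Morse theory: there is a singular harmonic map of infinite index which is fixed by a reflection. We take this mechanism from them, with $u_\infty$ as the singular map.

Regularizing a min-max problem, and then using the index bound to exclude singularities, is the strategy of Karpukhin and Stern \cite{KS}. Fu, Hong and Wang \cite{FHW} recently combined the two ideas to construct infinitely many harmonic self-maps of $\Sph^n$, $n\geq3$, in each non-zero degree. The outline of Section\,\ref{sec3} is the same as theirs. What is specific to $\SU(3)$ is the choice of the actions and of the involution, and the analysis at the two singular orbits.

\medskip

\textbf{Tools.} We use the following known results.
\begin{enumerate}
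\item[(T1)] A continuous, weakly harmonic $W^{1,2}$-map between closed Riemannian manifolds is smooth, see \cite{jost}.
\item[(T2)] A harmonic map of finite energy from a punctured disc to a closed manifold extends smoothly over the puncture. A non-constant harmonic map from $\Sph^2$ is a conformal branched minimal immersion \cite{SaU}.
\item[(T3)] Let $a_1<a_2$ be regular values of a smooth function $f$ on a Riemannian Hilbert manifold. Assume that $f^{-1}[a_1,a_2]$ is complete, that $f$ satisfies the Palais--Smale condition on this set, and that each critical point in it has a Fredholm Hessian of index greater than $n$. Then the pair $(\{f\leq a_2\},\{f\leq a_1\})$ is $n$-connected.
\end{enumerate}
Statement (T3) combines two theorems. By Marino and Prodi \cite{MP}, a $C^2$-small perturbation near the critical set makes all critical points non-degenerate, and their indices remain greater than $n$. By Palais \cite{palais}, the larger sublevel set is then obtained from the smaller one by attaching handles of these indices.

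\section{Preliminaries}
\label{sec2}
In this section we introduce the two actions, derive the reduced energy and compute the degree of an equivariant map. We then collect the properties of the potential that are needed later. Throughout, $d=2k+1$ is a fixed odd integer.

\subsection{The two actions}
We regard $\SU(2)$ as the upper left block of $\SU(3)$ and put $\zeta(\lambda)=\diag(\lambda,\lambda,\lambda^{-2})$. The group $G=\SU(2)\times\SU(2)\times\Sph^1$ acts on the domain and on the target, respectively, by
\begin{align*}
(A,B,\lambda)\cdot g&=A\,\zeta(\lambda)^{k-1}\,g\,\zeta(\lambda)^{-(k+2)}B^{-1},\\
(A,B,\lambda)*g&=A\,\zeta(\lambda)^{-(3k+1)}\,g\,\zeta(\lambda)^{-(3k+2)}B^{-1}.
\end{align*}
The first action multiplies $g_{33}$ by $\lambda^6$, and the second multiplies it by $\lambda^{6d}$.

Two matrices in $\SU(3)$ with the same third column differ by a right factor in $\SU(2)$. Hence the orbits of $\SU(2)\times\SU(2)$ are the level sets of $g_{33}$. This subgroup acts freely where $\lvert g_{33}\rvert<1$, because there the vectors $(g_{13},g_{23})$ and $(g_{31},g_{32})$ are non-zero. It follows that the curve
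$$\gamma(t)=\begin{pmatrix}1&0&0\\0&\cos t&-\sin t\\0&\sin t&\cos t\end{pmatrix},\qquad 0\leq t\leq\tfrac\pi2,$$
meets each $G$-orbit in the domain exactly once. The orbits through $\gamma(0)$ and $\gamma(\frac\pi2)$ have codimension four and two.

Let $Z=\diag(i,i,-2i)$, and let
$$X_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad X_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad X_3=\begin{pmatrix}i&0\\0&-i\end{pmatrix}$$
be the usual basis of $\mathfrak{su}(2)\subset\mathfrak{su}(3)$. The two action fields of $(X,Y,\theta)\in\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\R$ are
\begin{align*}
&(X+(k-1)\theta Z)g-g(Y+(k+2)\theta Z)&&\text{on the domain,}\\
&(X-(3k+1)\theta Z)g-g(Y+(3k+2)\theta Z)&&\text{on the target.}
\end{align*}
We single out the elements
$$\xi=\bigl(\tfrac{k+1}2X_3,\tfrac k2X_3,\tfrac16\bigr),\qquad\eta=\bigl(\tfrac{k-1}2X_3,\tfrac{k+2}2X_3,\tfrac16\bigr).$$
On the domain, their action fields at $\gamma(t)$ are $i\cos t\,\diag(0,-1,1)$ and $i\diag(-2,1,1)\gamma(t)$. On the target, their action fields at $g$ have the entries $i\,m_{pq}g_{pq}$ and $i\,n_{pq}g_{pq}$, where
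$$(m_{pq})=\begin{pmatrix}-k&0&k+1\\-d&-k-1&0\\0&k&d\end{pmatrix},\qquad(n_{pq})=\begin{pmatrix}-k-2&0&k\\-d&1-k&1\\-1&k+1&d\end{pmatrix}.$$

If $\lambda^6=1$, then $\lambda^3=\pm1$ and $\zeta(\lambda)=\lambda^{-2}\diag(\lambda^3,\lambda^3,1)$. Therefore the finite group
$$H=\{(\lambda^{3(k-1)}I,\lambda^{3k}I,\lambda)\mid\lambda^6=1\}$$
acts trivially on both the domain and the target. An element fixing $\gamma(t)$ with $t<\frac\pi2$ has $\lambda^6=1$. An element fixing $\gamma(\frac\pi2)$ is determined by $\lambda$. Consequently, the isotropy group of $\gamma(t)$ in the domain is
\begin{equation}\label{isotropy}
H\cdot\Delta\SU(2)\ \text{ for }t=0,\qquad H\ \text{ for }0<t<\tfrac\pi2,\qquad\exp(\R\xi)\ \text{ for }t=\tfrac\pi2,
\end{equation}
where $\Delta\SU(2)=\{(A,A,1)\}$. The fixed point sets of the first and the last group in the target are the zero sets $F_0$ and $F_1$ of the functions
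$$U_0(g)=\sum_{j=1}^3\lvert X_jg-gX_j\rvert^2,\qquad U_1(g)=\sum_{p,q}m_{pq}^2\lvert g_{pq}\rvert^2 .$$

\subsection{The reduced energy}
By \eqref{isotropy}, every smooth curve $c:(0,\frac\pi2)\to\SU(3)$ defines a smooth equivariant map
$$u_c(h\cdot\gamma(t))=h*c(t),\qquad h\in G,$$
on the regular part $\{0<\lvert g_{33}\rvert<1\}$. Put $w(t)=\sin^3t\cos t$ and
\begin{equation}\label{W}
W(t,g)=\frac{U_0(g)}{\sin^2t}+\frac{8\re(g_{11}\bar g_{22})}{1+\cos t}+\frac{U_1(g)}{\cos^2t}+\frac13\sum_{p,q}n_{pq}^2\lvert g_{pq}\rvert^2 .
\end{equation}
We write $D$ for the covariant derivative along a curve. Gradients and Hessians refer to the variable $g$.

\begin{lemma}\label{reduction}
The sum of the first two terms in \eqref{W} is non-negative, so $W\geq0$. We have $E(u_c)=\frac14J(c)E(\id)$, where
$$J(c)=\int_0^{\pi/2}\bigl(\lvert\dot c\rvert^2+W(t,c)\bigr)w\,dt .$$
The map $u_c$ is harmonic on the regular part if and only if
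\begin{equation}\label{ode}
D_t(w\dot c)=\tfrac12w\grad W(t,c).
\end{equation}
\end{lemma}

\begin{proof}
Consider the seven elements
$$(X_j,X_j,0),\quad(X_j,-X_j,0)\quad(j=1,2),\qquad(X_3,X_3,0),\qquad\xi,\qquad\eta .$$
Their action fields at the point $\gamma(t)$ of the domain are orthogonal to each other and to $\dot\gamma(t)$. Their squared lengths are
$$4(1-\cos t),\quad4(1+\cos t),\qquad2\sin^2t,\qquad2\cos^2t,\qquad6,$$
and $\lvert\dot\gamma\rvert^2=2$. So the volume of the orbit through $\gamma(t)$ is a constant multiple of $w(t)$. The differential of $u_c$ maps action fields to action fields. With $g=c(t)$ this gives
\begin{align*}
2\lvert du_c\rvert^2=\lvert\dot c\rvert^2&+\sum_{j=1}^2\Bigl(\frac{\lvert X_jg-gX_j\rvert^2}{2(1-\cos t)}+\frac{\lvert X_jg+gX_j\rvert^2}{2(1+\cos t)}\Bigr)+\frac{\lvert X_3g-gX_3\rvert^2}{\sin^2t}\\
&+\frac{U_1(g)}{\cos^2t}+\frac13\sum_{p,q}n_{pq}^2\lvert g_{pq}\rvert^2 .
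\end{align*}
The terms containing the $X_j$ add up to the first two terms of \eqref{W}, since
$$\frac1{2(1-\cos t)}=\frac1{\sin^2t}-\frac1{2(1+\cos t)},\qquad\sum_{j=1}^2\langle X_jg,gX_j\rangle=4\re(g_{11}\bar g_{22}).$$
The factor $\frac14$ follows from $2\lvert d\id\rvert^2=16$ and $\int w\,dt=\frac14$.

Equation \eqref{ode} is the Euler--Lagrange equation of $J$. The tension field of $u_c$ is equivariant, and compactly supported equivariant variations of $u_c$ correspond to compactly supported variations of $c$. Hence the tension field vanishes exactly when \eqref{ode} holds.
\end{proof}

\subsection{Smoothness and degree}
We compute degrees with the following observation.

\begin{lemma}\label{degree}
Let a compact connected Lie group $K$ act on a closed connected oriented manifold $M$. Let $\Pi$ be a smooth map from $M$ onto the closed unit disc whose fibres are the orbits, and which is a principal $K$-bundle over the open disc. Let $u:M\to M$ be smooth and equivariant. If the induced self-map $\bar u$ of the disc restricts to a self-map of the boundary circle of degree $e$, then $\deg u=e$.
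\end{lemma}

\begin{proof}
Trivialize the bundle over the open disc. Wherever $\lvert\bar u(z)\rvert<1$ we have $u(z,h)=(\bar u(z),h\,a(z))$ with $a(z)\in K$. Let $z_0$ be a regular value of $\bar u$ in the open disc. Each preimage of $z_0$ gives exactly one preimage of $(z_0,1)$ under $u$, and the two have the same sign. The signs add up to $e$.
\end{proof}

\begin{lemma}\label{extension}
Let $c$ be a solution of \eqref{ode} with $J(c)<\infty$. Assume that $c$ extends continuously to $[0,\frac\pi2]$ with $c(0)\in F_0$ and $c(\frac\pi2)\in F_1$. Then $u_c$ extends to a smooth harmonic self-map of $\SU(3)$ of degree $d$.
\end{lemma}

\begin{proof}
By \eqref{isotropy}, the formula for $u_c$ is well defined for all $t\in[0,\frac\pi2]$. The extension is continuous because $G\times[0,\frac\pi2]\to\SU(3)$ is a quotient map. It has finite energy, and it is harmonic outside two closed submanifolds of codimension at least two. These have capacity zero. Thus $u_c$ is a weakly harmonic $W^{1,2}$-map, and it is smooth by (T1).

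Apply Lemma\,\ref{degree} to $K=\SU(2)\times\SU(2)$, on which the two actions agree, and to $\Pi(g)=g_{33}$. We have $\bar u_c(\lambda^6)=\lambda^{6d}c(0)_{33}$. Moreover $\lvert c(0)_{33}\rvert=1$, since $F_0=\zeta(\Sph^1)$. Hence $\deg u_c=d$.
\end{proof}

\subsection{The functions $U_0$ and $U_1$}
For $X\in\mathfrak{su}(3)$ the eigenvalues of $\mathrm{ad}_X$ are differences of eigenvalues of $X$, so $\lvert[X,Y]\rvert^2\leq2\lvert X\rvert^2\lvert Y\rvert^2$. The sectional curvature of $\SU(3)$ is therefore at most $\frac12$.

\begin{lemma}\label{convex}
There are constants $C>0$ and $\mu\in(0,1]$ such that both $U=U_0$ and $U=U_1$ satisfy $\lvert\grad U\rvert^2\leq CU$ and
$$\Hess U(v,v)+\tfrac12\lvert\grad U\rvert^2\geq4\mu U$$
for all $v\in T_g\SU(3)$ with $U(g)+\lvert v\rvert^2\leq\mu$.
\end{lemma}

\begin{proof}
We have $U=\sum\lvert K_j\rvert^2$ with Killing fields $K_j$, which gives the first estimate. The common zero set of the $K_j$ is a closed submanifold, and its tangent spaces are the common kernels of the $\nabla K_j$. So $\Hess U$ is positive definite on its normal bundle. Hence $\lvert\grad U\rvert^2\geq\kappa U$ near the zero set for some $\kappa>0$. The identity
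$$\tfrac12\Hess\lvert K_j\rvert^2(v,v)=\lvert\nabla_vK_j\rvert^2-\langle R(v,K_j)K_j,v\rangle$$
gives $\Hess U(v,v)\geq-U\lvert v\rvert^2$. The claim follows for small $\mu$.
\end{proof}

The next lemma will exclude singularities along the orbit of codimension four.

\begin{lemma}\label{unstable}
At every critical point $g$ of $U_0$ with $U_0(g)>0$ there is a unit vector $V$ with $\Hess U_0(V,V)\leq-4$.
\end{lemma}

\begin{proof}
Write $g=\left(\begin{smallmatrix}A&b\\a&z\end{smallmatrix}\right)$ with a $2\times2$ block $A$, and put $\tau=\tr A$ and $\rho=\lvert z\rvert$. The singular values of $A$ are $1$ and $\rho$. From $\sum_jX_jAX_j^*=2\tau I-A$ we get
\begin{equation}\label{U0}
U_0(g)=14+2\rho^2-4\lvert\tau\rvert^2 .
\end{equation}
We can write $A=e^{i\alpha}B_1\diag(1,\rho)B_2$ with $B_1,B_2\in\SU(2)$. This shows that the function $B\mapsto\lvert\tr BA\rvert^2$ on $\SU(2)=\Sph^3\subset\R^4$ is the restriction of a quadratic form with eigenvalues $(1+\rho)^2$, $(1-\rho)^2$, $0$, $0$. Left multiplication by $B$ does not change $z$. As $g$ is critical, $I$ is an eigenvector of this form, and its eigenvalue is $\lvert\tau\rvert^2$.

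We claim that $\delta:=(1+\rho)^2-\lvert\tau\rvert^2\geq1$. If $\rho=1$, then $\lvert\tau\rvert^2\in\{0,4\}$, and $U_0(g)>0$ forces $\tau=0$. Let $\rho<1$. For $v\in\C^2$, the derivative of \eqref{U0} in the direction $g\left(\begin{smallmatrix}0&v\\-v^*&0\end{smallmatrix}\right)$ is $4\re\bigl((\bar za+2\tau b^*)v\bigr)$. Hence $\bar za=-2\tau b^*$. Since $\lvert a\rvert=\lvert b\rvert\neq0$, we get $\lvert\tau\rvert=\rho/2$, and the claim follows.

In particular, a unit eigenvector $X$ for the eigenvalue $(1+\rho)^2$ is orthogonal to $I$. It is therefore an element of $\mathfrak{su}(2)$ with $\lvert X\rvert^2=2$. Along the geodesic $s\mapsto\exp(sX)g$ the function $U_0$ equals $U_0(g)-4\delta\sin^2s$. So $V=Xg/\sqrt2$ satisfies $\Hess U_0(V,V)=-4\delta$.
\end{proof}

We will combine this with a test function. Fix $\chi\in C_c^\infty(\R)$ with $\int\chi'^2<\int\chi^2$, and put $\varphi(y)=e^y\chi(y)$. Then
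\begin{equation}\label{hardy}
\int_\R(\varphi'^2-2\varphi^2)e^{-2y}\,dy=\int_\R(\chi'^2-\chi^2)\,dy<0 .
\end{equation}

\subsection{An involution}
Define
$$\sigma(g)=\diag(1,-1,-1)\,g\,\diag(-1,1,-1),\qquad P=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.$$

\begin{lemma}\label{involution}
The isometric involution $\sigma$ preserves $W(t,\cdot)$ and $F_1$, and it fixes $P\in F_1$. Every fixed point $g$ of $\sigma$ satisfies
$$W(t,g)\geq W(t,P)=\frac{14}{\sin^2t}+\frac23 .$$
The constant curve $P$ has $J(P)=\frac{43}6$.
\end{lemma}

\begin{proof}
The map $\sigma$ changes the signs of $g_{11},g_{13},g_{22},g_{32}$ and keeps the other entries. The invariance follows from \eqref{W} and \eqref{U0}. At a fixed point these four entries vanish. Hence $U_0\geq14$, the second term of \eqref{W} is zero, and
$$\sum n_{pq}^2\lvert g_{pq}\rvert^2=d^2\lvert g_{21}\rvert^2+\lvert g_{23}\rvert^2+\lvert g_{31}\rvert^2+d^2\lvert g_{33}\rvert^2\geq2 .$$
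At $P$ both inequalities are equalities and $U_1(P)=0$. Integration gives $J(P)=7+\frac16$.
\end{proof}

\section{Construction of harmonic self-maps of odd degree}
\label{sec3}
We first find critical points of bounded index on compact subintervals of $(0,\frac\pi2)$. We then let the subintervals exhaust $(0,\frac\pi2)$ and verify the hypotheses of Lemma\,\ref{extension} for the limit.

\subsection{The truncated problem}
For small $\eps>0$ let $I_\eps=[\eps,\frac\pi2-\eps]$ and
$$\Omega_\eps=\{c\in W^{1,2}(I_\eps,\SU(3))\mid c(\tfrac\pi2-\eps)\in F_1\}.$$
Let $J_\eps$ be defined like $J$, with the integral taken over $I_\eps$. On $I_\eps$ the weight $w$ is positive and $W$ is smooth. So, as for the energy of curves in a closed manifold, $J_\eps$ is a smooth function on the complete Hilbert manifold $\Omega_\eps$, it satisfies the Palais--Smale condition, and its Hessian at a critical point is Fredholm of finite index. The critical points are the solutions of \eqref{ode} with
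\begin{equation}\label{bc}
\dot c(\eps)=0,\qquad c(\tfrac\pi2-\eps)\in F_1,\qquad\dot c(\tfrac\pi2-\eps)\perp F_1 .
\end{equation}
Half of the second variation at a solution $c$, in the direction of a field $Y$ with compact support in the interior, is
$$Q_c(Y)=\int\Bigl(\lvert D_tY\rvert^2-\langle R(Y,\dot c)\dot c,Y\rangle+\tfrac12\Hess W(Y,Y)\Bigr)w\,dt .$$

The involution $\sigma$ acts on $\Omega_\eps$ and preserves $J_\eps$. Call a continuous map $\Gamma:\Sph^n\to\Omega_\eps$ \emph{odd} if $\Gamma(-s)=\sigma\circ\Gamma(s)$. Put
$$b_{n,\eps}=\inf_{\Gamma\text{ odd}}\ \max_{s\in\Sph^n}J_\eps(\Gamma(s)),\qquad b_n=\liminf_{\eps\to0}b_{n,\eps}.$$

\begin{lemma}\label{levels}
For each $n\in\N$ there is $\delta_n>0$ such that $b_{n,\eps}\leq J_\eps(P)-\delta_n$ for all small $\eps$. In particular $b_n<\frac{43}6$. Moreover, $\lim_{n\to\infty}b_n=\frac{43}6$.
\end{lemma}

\begin{proof}
For $\alpha\in\R$ we have $\sigma(e^{\alpha X_1}P)=e^{-\alpha X_1}P$, and $U_0(e^{\alpha X_1}P)=14-4\sin^2\alpha$ by \eqref{U0}. For a function $\alpha\in C_c^\infty(\eps,\frac\pi4)$ we thus get
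$$J_\eps(e^{\nu\alpha X_1}P)-J_\eps(P)=\nu^2q(\alpha)+O(\nu^4)\qquad(\nu\to0),$$
where
$$q(\alpha)=\int\Bigl(2\dot\alpha^2-\frac{4\alpha^2}{\sin^2t}+\beta(t)\alpha^2\Bigr)w\,dt$$
and $\beta$ is bounded on $(0,\frac\pi4)$. The difference on the left does not depend on $\eps$.

Take $\alpha(t)=\varphi(-\log t-y_0)$. As $y_0\to\infty$, the number $e^{2y_0}q(\alpha)$ tends to twice the integral \eqref{hardy}. Hence there are $\alpha_0,\dots,\alpha_n\in C_c^\infty(0,\frac\pi4)$ with disjoint supports and $q(\alpha_i)<0$. For a small fixed $\nu>0$, the odd map $\Gamma(s)=\exp(\nu\sum s_i\alpha_iX_1)P$ proves the first claim.

Next let $t_1,t_2,\dots$ be dense in $(0,\frac\pi2)$. Given $n$, put $m=\lfloor n/18\rfloor$. Choose $\eps_n\leq\frac1n$ with $t_1,\dots,t_m\in I_{\eps_n}$ and an odd map $\Gamma:\Sph^n\to\Omega_{\eps_n}$ with $J_{\eps_n}\circ\Gamma\leq b_n+\frac1n$. By the Borsuk--Ulam theorem, the map
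$$\Sph^n\to(\C^{3\times3})^m=\R^{18m},\qquad s\mapsto\bigl(\Gamma(s)(t_i)-\sigma(\Gamma(s)(t_i))\bigr)_{i\leq m},$$
has a zero. This gives a curve $c_n$ with $J_{\eps_n}(c_n)\leq b_n+\frac1n$ whose values at $t_1,\dots,t_m$ are fixed by $\sigma$.

The curves $c_n$ are bounded in $W^{1,2}$ on compact subintervals. So every subsequence has a further subsequence which converges locally uniformly, and the limit lies in the fixed point set of $\sigma$. Fatou's lemma and Lemma\,\ref{involution} give $\liminf b_n\geq\frac{43}6$.
\end{proof}

\begin{lemma}\label{critical}
For each $n$ and all small $\eps$, the function $J_\eps$ has a critical point of index at most $n$ at the level $b_{n,\eps}$.
\end{lemma}

\begin{proof}
Suppose not. By the Palais--Smale condition and the lower semicontinuity of the index, all critical points with values near $b_{n,\eps}$ have index greater than $n$. The critical values form a null set, by local Lyapunov--Schmidt reduction and Sard's theorem. Using Lemma\,\ref{levels}, we can thus choose regular values $a_1<b_{n,\eps}<a_2<J_\eps(P)$ such that all critical points with values in $[a_1,a_2]$ have index greater than $n$.

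By Lemma\,\ref{involution}, $\sigma$ acts freely on $\{J_\eps<J_\eps(P)\}$, and (T3) applies to the quotient. Choose an odd map $\Gamma$ with $J_\eps\circ\Gamma<a_2$. It descends to a map $\R\mathbb P^n\to\{J_\eps\leq a_2\}/\sigma$, which can be deformed into $\{J_\eps\leq a_1\}/\sigma$. Lifting the deformation gives an odd map on which $J_\eps\leq a_1$. This contradicts the definition of $b_{n,\eps}$.
\end{proof}

\subsection{Passage to the limit}
At the orbit of codimension two, energy could be lost to harmonic $2$-spheres. The inequality $\frac{43}6<8$ prevents this.

\begin{lemma}\label{limit}
For each $n$ there is a solution $c:(0,\frac\pi2)\to\SU(3)$ of \eqref{ode} with the following properties:
\begin{enumerate}
\item[(i)] $J(c)=b_n$;
\item[(ii)] $c(t)$ converges to a point of $F_1$ as $t\to\frac\pi2$;
\item[(iii)] $t\lvert\dot c(t)\rvert$ is bounded on $(0,\frac\pi4]$;
\item[(iv)] $Q_c$ is not negative definite on any $(n+1)$-dimensional space of smooth compactly supported fields.
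\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps_j\to0$ with $b_{n,\eps_j}\to b_n$, and let $c_j$ be the critical points given by Lemma\,\ref{critical}. They satisfy $J_{\eps_j}(c_j)<\frac{43}6$. All constants below are independent of $j$.

For $t\leq\frac\pi4$ we have $w\lvert\grad W\rvert\leq Ct$. Together with \eqref{ode} and $\dot c_j(\eps_j)=0$ this gives $w\lvert\dot c_j\rvert\leq Ct^2$, that is,
\begin{equation}\label{left}
\lvert\dot c_j(t)\rvert\leq C/t\qquad\text{for }\eps_j\leq t\leq\tfrac\pi4 .
\end{equation}

For $t\geq\frac\pi4$ we use the variable $x=\int_{\pi/4}^tds/w(s)$ and denote $x$-derivatives by primes. Let $L_j$ be the value of $x$ at $t=\frac\pi2-\eps_j$. Then $L_j\to\infty$, and we may assume $L_j\geq1$. Since $x=-\log\cos t+O(1)$, we have $w^2W=U_1+O(e^{-2x})$, and the same holds for the derivatives with respect to $g$. The integrand of $J$ becomes $(\lvert c'\rvert^2+w^2W)\,dx$, and \eqref{ode} becomes
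\begin{equation}\label{odex}
D_xc_j'=\tfrac12\grad U_1(c_j)+O(e^{-2x}).
\end{equation}
Both $D_xc_j'$ and $\int\lvert c_j'\rvert^2dx$ are bounded, so $c_j'$ is bounded.

\smallskip

\textit{First Step: $\lvert c_j'\rvert^2+U_1(c_j)$ tends to zero as $x\to\infty$, uniformly in $j$.}\\
Otherwise, along a subsequence, this quantity stays bounded away from zero at points $x_j\leq L_j$ with $x_j\to\infty$. We translate by $x_j$ if $L_j-x_j$ is unbounded, and by $L_j$ if it is bounded. A subsequence of the translates converges in $C^1_{\mathrm{loc}}$ to a curve $p$ with
$$D_xp'=\tfrac12\grad U_1(p),\qquad0<\int\bigl(\lvert p'\rvert^2+U_1(p)\bigr)dx\leq\tfrac{43}6 .$$
Either $p$ is defined on $\R$, or it is defined on $(-\infty,0]$ and $p(0)\in F_1$. The function $\lvert p'\rvert^2-U_1(p)$ is constant and integrable, so it vanishes. In the second case this gives $p'(0)=0$. Then $p$ is a constant in $F_1$ and the integral is zero, a contradiction.

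In the first case consider $v(x,\theta)=\exp(\theta\xi)*p(x)$. It is $2\pi$-periodic in $\theta$, because the entries of the matrix $(m_{pq})$ are integers. The action field $K$ of $\xi$ on the target satisfies $\nabla_KK=-\frac12\grad U_1$. So $v$ is a non-constant harmonic map on the cylinder, and its energy is at most $2\pi\cdot\frac{43}6<16\pi$. By (T2) it extends to a conformal branched minimal immersion of $\Sph^2$. By the Gauss equation its Gauss curvature is at most $\frac12$, and by the Gauss--Bonnet formula its total curvature is at least $4\pi$. Hence its area is at least $8\pi$ and its energy is at least $16\pi$. This is again a contradiction.

\smallskip

\textit{Second Step: the decay is exponential.}\\
Let $f_j=U_1(c_j)$. By the first step, Lemma\,\ref{convex} and \eqref{odex}, there is $x_0$ such that
$$f_j''\geq4\mu f_j-Ce^{-2x}\quad\text{on }[x_0,L_j],\qquad f_j(L_j)=0 .$$
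For a large constant $\Lambda$, the function $\tilde f_j=f_j-\Lambda e^{-\mu x}$ satisfies $\tilde f_j''\geq4\mu\tilde f_j$ and is negative at both endpoints. Hence $f_j\leq\Lambda e^{-\mu x}$. Lemma\,\ref{convex} and \eqref{odex} now give $\lvert D_xc_j'\rvert\leq Ce^{-\mu x/2}$, and so
\begin{equation}\label{speed}
\lvert c_j'(x)\rvert\leq\lvert c_j'(L_j)\rvert+Ce^{-\mu x/2}.
\end{equation}

To estimate $c_j'(L_j)$, note that $K$ is the restriction of a linear endomorphism $M$ of $\C^{3\times3}$, and $U_1(g)=\lvert Mg\rvert^2$. For $g\in F_1$ the kernel of $M$ on $T_g\SU(3)$ is $T_gF_1$. By \eqref{bc} and Taylor's formula,
$$\lvert c_j'(L_j)\rvert\leq C\lvert Mc_j'(L_j)\rvert\leq C\lvert Mc_j(L_j-1)\rvert+C\max_{[L_j-1,L_j]}\lvert c_j''\rvert .$$
Here $c_j''$ is the second derivative in $\C^{3\times3}$, and $\lvert c_j''\rvert\leq\lvert D_xc_j'\rvert+C\lvert c_j'\rvert^2$. With \eqref{speed} we obtain
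$$\lvert c_j'(L_j)\rvert\leq Ce^{-\mu L_j/2}+C\lvert c_j'(L_j)\rvert^2 .$$
By the first step $c_j'(L_j)\to0$, so the last term can be absorbed. For large $j$ we conclude that
\begin{equation}\label{right}
\lvert c_j'\rvert^2+U_1(c_j)\leq Ce^{-\mu x}\qquad\text{on }[0,L_j].
\end{equation}

\smallskip

\textit{Third Step: convergence.}\\
By \eqref{left}, \eqref{right} and \eqref{ode}, a subsequence of $c_j$ converges smoothly on compact subintervals to a solution $c$. It satisfies \eqref{left} and \eqref{right}, which give (iii) and (ii). The integrand of $J_{\eps_j}(c_j)$ is bounded by $Ct\,dt$ for $t\leq\frac\pi4$ and by $Ce^{-\mu x}dx$ for $t\geq\frac\pi4$. So (i) follows by dominated convergence. If (iv) failed, we could project the fields in question onto the tangent spaces along $c_j$. For large $j$ the index of $c_j$ would then exceed $n$.
\end{proof}

\subsection{The orbit of codimension four}
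It remains to control $c$ as $t\to0$. Here the index bound is used.

\begin{lemma}\label{origin}
The solution $c$ of Lemma\,\ref{limit} converges to a point of $F_0$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $y=-\log t$, and let primes denote $y$-derivatives. By (iii), $c'$ is bounded as $y\to\infty$. So \eqref{ode} reads
\begin{equation}\label{odey}
D_yc'-2c'=\tfrac12\grad U_0(c)+O(e^{-2y}).
\end{equation}
The bounded function $\lvert c'\rvert^2-U_0(c)$ has derivative $4\lvert c'\rvert^2+O(e^{-2y})$. Hence $\int^\infty\lvert c'\rvert^2dy<\infty$. As $D_yc'$ is bounded, $c'(y)\to0$.

Suppose that $y_i\to\infty$ and $c(y_i)\to g$. Then $c(\,\cdot+y_i)$ converges in $C^1_{\mathrm{loc}}$ to the constant $g$, and \eqref{odey} shows that $g$ is a critical point of $U_0$. Assume that $U_0(g)>0$, and take $V$ from Lemma\,\ref{unstable}. Let $V_i$ be parallel unit fields along $c$ with $V_i(y_i)\to V$, and put $Y_i=\varphi(y-y_i)V_i$. We have $w/t=e^{-2y}(1+o(1))$ and $t^2\Hess W\to\Hess U_0$ as $y\to\infty$. Therefore
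$$e^{2y_i}Q_c(Y_i)\longrightarrow\int_\R\Bigl(\varphi'^2+\tfrac12\Hess U_0(V,V)\,\varphi^2\Bigr)e^{-2y}\,dy .$$
This limit is negative by \eqref{hardy}. So there are infinitely many $Y_i$ with disjoint supports and $Q_c(Y_i)<0$, which contradicts (iv). We conclude that $f=U_0(c)$ tends to zero.

For large $y$, Lemma\,\ref{convex} and \eqref{odey} give $f''-2f'\geq4\mu f-Ce^{-2y}$. Since $\mu^2+2\mu<4\mu$ and $f\to0$, the maximum principle yields $f\leq\Lambda e^{-\mu y}$ for large $\Lambda$. Thus $\lvert D_y(e^{-2y}c')\rvert\leq Ce^{-(2+\mu/2)y}$. Integration from $y$ to $\infty$ gives $\lvert c'\rvert\leq Ce^{-\mu y/2}$. Hence $c$ converges, and its limit lies in $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem\,A]
By Lemmas \ref{limit}, \ref{origin}, \ref{extension} and \ref{reduction}, for each $n$ there is a smooth harmonic self-map of degree $d$ and energy $\frac14b_nE(\id)$. By Lemma\,\ref{levels}, a subsequence of $(b_n)$ increases strictly to $\frac{43}6$.
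\end{proof}

\section{Restrictions on the Brouwer degree}
\label{sec4}

\subsection{Siffert's boundary value problem}
We bound the increase of a solution separately on the two halves of $(0,\frac\pi2)$.

\begin{proof}[Proof of Theorem\,B]
Put $\omega(t)=\sin^2t\cos^2t$. The right hand side of the equation in \eqref{bvp} is bounded, so $\omega\dot r$ has limits at both endpoints. These limits vanish, since $r$ is bounded and $1/\omega$ is not integrable at either endpoint. For $0<t\leq\frac\pi4$ we have
\begin{equation}\label{green}
t\int_t^{\pi/4}\frac{ds}{\omega(s)}=2t\cot2t<1 .
\end{equation}

\textit{First Step: $r(\frac\pi4)<\pi+2$.}\\
Otherwise there are $0<t_1<t_2\leq\frac\pi4$ with $r(t_1)=\pi$, $r(t_2)=\pi+2$, and $\pi\leq r\leq\pi+2$ on $[t_1,t_2]$. Everywhere we have $\frac d{dt}(\omega\dot r)\leq2\cos^3t+\sin^2t\leq2$. On $[t_1,t_2]$ we have $\pi\leq r<\frac{7\pi}4$. There $\sin r\leq0$ and $\cos r\leq1/\sqrt2\leq\cos^3t/\sin^2t$, so $\frac d{dt}(\omega\dot r)\leq0$. Hence $\omega\dot r\leq2t_1$ on $[t_1,t_2]$. Now \eqref{green} gives $r(t_2)-r(t_1)<2$, a contradiction.

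\smallskip

\textit{Second Step: $r(\frac\pi2)-r(\frac\pi4)<\frac\pi2+\frac{11}{10}$.}\\
The function $\rho(t)=r(\frac\pi2)-r(\frac\pi2-t)$ satisfies $\rho(0)=0$ and
$$\tfrac d{dt}(\omega\dot\rho)=\Psi:=2\cos\rho\,\bigl(\cos^2t\sin\rho-(-1)^\ell\sin^3t\bigr).$$
If the claim fails, there are $0<t_1<t_2\leq\frac\pi4$ such that $\rho(t_1)=\frac\pi2$, $\rho(t_2)=\frac\pi2+\frac{11}{10}$, and $\rho$ lies between these values on $[t_1,t_2]$. Let $\mathbf 1$ be the indicator function of $[\frac\pi6,\frac\pi4]$. On $(0,\frac\pi4]$ we have
$$\Psi\leq\cos^2t+2\sin^3t=1+\sin^2t\,(2\sin t-1)\leq1+\tfrac13\mathbf 1 .$$
On $[t_1,t_2]$ we have $\cos\rho\leq0$ and $\sin\rho\geq\cos\frac{11}{10}>\frac25$. There
$$\Psi\leq2\max\{0,\ \sin^3t-\tfrac25\cos^2t\}\leq\tfrac13\mathbf 1 .$$
Hence $\omega\dot\rho\leq t_1+\frac13\max\{0,t-\frac\pi6\}$ on $[t_1,t_2]$. Using \eqref{green}, and $\omega\geq\frac3{16}$ on $[\frac\pi6,\frac\pi4]$, we reach the contradiction
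$$\tfrac{11}{10}=\rho(t_2)-\rho(t_1)<1+\tfrac89\bigl(\tfrac\pi{12}\bigr)^2<1.07 .$$

\smallskip

The two steps give $r(\frac\pi2)<\frac{3\pi}2+\frac{31}{10}<\frac{5\pi}2$. The same applies to the solution $-r$. Thus $\lvert2\ell+1\rvert\leq3$, and $\deg\psi_r=2\ell+1$ by \cite[Theorem 3.4]{puttmann}.
\end{proof}

\subsection{Arbitrary actions of cohomogeneity one}
The integral cohomology ring of $\SU(3)$ is an exterior algebra on generators $x_3$ and $x_5$, and $\mathrm{Sq}^2x_3=x_5$ modulo two. So a self-map $u$ has $u^*x_3=ax_3$ and $u^*x_5=bx_5$, where
$$\deg u=ab,\qquad a\equiv b\pmod 2 .$$

\begin{proof}[Proof of Theorem\,C]
Let $u$ have cohomogeneity at most one with respect to a compact group $K$, and let $ab\neq0$. It suffices to show that $\lvert a\rvert=1$ or $\lvert b\rvert=1$.

The map $u$ is onto, and $du$ is invertible on a non-empty open set. Hence an element of the Lie algebra of $K$ acts trivially on the domain if and only if it acts trivially on the target. We pass to a finite cover of the identity component and discard the factor that acts trivially. We may then assume that $K$ is a product of a torus and simply connected simple groups, and that both actions have finite kernel and are of the form $g\mapsto L(h)gR(h)^{-1}$ with homomorphisms $L,R:K\to\SU(3)$. Thus $K$ has rank at most $4$ and dimension at least $7$, and its simple factors are copies of $\SU(2)$ or $\SU(3)$.

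For a simple factor $S$, an orbit map $S\to\SU(3)$ induces on $\pi_3$ the multiplication by the difference of the Dynkin indices of $L|_S$ and $R|_S$. Call this number $j(S)$ for the domain and $j'(S)$ for the target. By equivariance,
\begin{equation}\label{dynkin}
a\,j(S)=j'(S).
\end{equation}

Assume first that $K$ has no factor $\SU(3)$. Then it has at least two factors $\SU(2)$, since otherwise $\dim K\leq6$. A homomorphism to $\SU(3)$ is non-trivial on at most one of them. So there are exactly two, and in each action one of them acts only from the left and the other only from the right. As $\dim K\geq7$, there is also a central circle. On the target it acts non-trivially from at least one side. By Schur's lemma, the factor $S=\SU(2)$ on that side acts reducibly on $\C^3$, and so it has Dynkin index one. Hence $j'(S)=\pm1$, and \eqref{dynkin} gives $\lvert a\rvert=1$.

Now let $S=\SU(3)$ be a factor. If $j'(S)\neq0$, then $j'(S)=\pm1$ and again $\lvert a\rvert=1$. Otherwise $j(S)=j'(S)=0$. Then $L$ and $R$ restrict to automorphisms of $S$ in both actions, and consequently $K=S$. After composing $u$ with isometries, each action is either $g\mapsto hgh^{-1}$ or $g\mapsto hgh\tp$. The orbits of the first have dimension at most six. The domain has orbits of dimension at least seven on an open dense set, and $du$ is invertible somewhere on this set. So both actions are $g\mapsto hgh\tp$.

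The matrix $g_0=\exp(\frac\pi2X_1)$ is fixed by $\SU(2)$. With $e_3=(0,0,1)\tp$ we can thus define
$$\iota:\Sph^5\to\SU(3),\qquad\iota(he_3)=hg_0h\tp .$$
The fixed points of $\SU(2)$ are the matrices $\zeta(\lambda)^2g_0=\iota(\lambda^{-2}e_3)$, and $u(g_0)$ is one of them. Hence $u(\iota(v))=\iota(\lambda^{-2}v)$ for some $\lambda$, so $u\circ\iota$ is homotopic to $\iota$. The self-map $v\mapsto\iota(v)e_3$ of $\Sph^5$ is $\SU(2)$-equivariant and has third coordinate $v_3^2$. By Lemma\,\ref{degree} it has degree two. Therefore $\iota^*x_5\neq0$, and $b=1$.

The second statement follows from Theorem\,A and the constant maps.
\end{proof}

\section{Limit configuration}
\label{sec5}
We first relate $u_\infty$ to Section\,\ref{sec2}. The group $\SU(2)\times\SU(2)$ acts simply transitively on $\{g_{33}=0\}$, and also on the pairs formed by a unit column and a unit row in $\C^2$. So $u_\infty$ is well defined, and its formula shows that it commutes with $\SU(2)\times\SU(2)$.

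In both actions of $G$, the circle multiplies $(g_{13},g_{23})$ by $\lambda^{3k+3}$. It multiplies $(g_{31},g_{32})$ by $\lambda^{-3k}$ on the domain and by $\lambda^{3k}$ on the target. Hence $u_\infty$ is $G$-equivariant for every $k$. Since $u_\infty(\gamma(t))=P$, it is the map defined by the constant curve $P$, and $E(u_\infty)=\frac{43}{24}E(\id)$.

\begin{proof}[Proof of Theorem\,D]
Write $u_j=u_{c_j}$ and $\deg u_j=2k_j+1$, and let $J_j$ be the functional $J$ for $k=k_j$. Since $J_j(c_j)<\frac{43}6$, a subsequence of $c_j$ converges locally uniformly on $(0,\frac\pi2)$ to a curve $c$. At the six positions where $P$ has a zero entry, $\lvert m_{pq}\rvert\geq\lvert k_j\rvert-1\to\infty$. So these entries of $c$ vanish.

The function
$$W_0(t,g)=\frac{U_0(g)}{\sin^2t}+\frac{8\re(g_{11}\bar g_{22})}{1+\cos t}+\frac{\lvert g_{23}\rvert^2+\lvert g_{31}\rvert^2}3$$
does not depend on $k$. It satisfies $0\leq W_0\leq W$ and $W_0(t,c(t))=W(t,P)$. By Fatou's lemma, $\liminf\int W_0(t,c_j)w\,dt\geq\frac{43}6$. It follows that $J_j(c_j)\to\frac{43}6$ and $\int\lvert\dot c_j\rvert^2w\,dt\to0$. Hence $c$ is constant.

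Since $c$ has the same zero entries as $P$, it equals $\Phi(P)$ for an isometry of the form $\Phi(g)=\zeta(\lambda_1)g\,\zeta(\lambda_2)$. This isometry commutes with the action on the target for every $k$. On the orbit through $\gamma(t)$ we therefore have $\lvert u_j-\Phi\circ u_\infty\rvert=\lvert c_j(t)-\Phi(P)\rvert$. So $u_j\to\Phi\circ u_\infty$ in $L^2$, and weakly in $W^{1,2}$. The convergence is strong because $E(u_j)\to E(u_\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P.~Bizo\'n, T.~Chmaj, \emph{Harmonic maps between spheres}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 403--415.

\bibitem{CW} K.~Corlette, R.~M.~Wald, \emph{Morse theory and infinite families of harmonic maps between spheres}, Comm. Math. Phys. \textbf{215} (2001), 591--608.

\bibitem{ding} W.-Y.~Ding, \emph{Symmetric harmonic maps between spheres}, Comm. Math. Phys. \textbf{118} (1988), 641--649.

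\bibitem{FHW} Y.~Fu, M.-C.~Hong, W.~Wang, \emph{Harmonic self-maps of round spheres in every degree}, arXiv:2612.28851.

\bibitem{gastel} A.~Gastel, \emph{Torus equivariant harmonic maps between spheres}, Topology \textbf{41} (2002), 213--227.

\bibitem{jost} J.~Jost, \emph{Riemannian Geometry and Geometric Analysis}, 7th ed., Springer, 2017.

\bibitem{KS} M.~Karpukhin, D.~Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. \textbf{236} (2024), 713--778.

\bibitem{MP} A.~Marino, G.~Prodi, \emph{Metodi perturbativi nella teoria di Morse}, Boll. Un. Mat. Ital. (4) \textbf{11} (1975), suppl., 1--32.

\bibitem{palais} R.~S.~Palais, \emph{Morse theory on Hilbert manifolds}, Topology \textbf{2} (1963), 299--340.

\bibitem{puttmann} T.~P\"uttmann, \emph{Cohomogeneity one manifolds and self-maps of nontrivial degree}, Transform. Groups \textbf{14} (2009), 225--247.

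\bibitem{ps} T.~P\"uttmann, A.~Siffert, \emph{Harmonic self-maps of cohomogeneity one manifolds}, Math. Ann. \textbf{375} (2019), 247--282.

\bibitem{SaU} J.~Sacks, K.~Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. \textbf{113} (1981), 1--24.

\bibitem{siffert} A.~Siffert, \emph{Harmonic self-maps of $\SU(3)$}, J. Geom. Anal. \textbf{28} (2018), 587--605; arXiv:1512.07002.

\bibitem{siffert26} A.~Siffert, \emph{Construction of harmonic maps between cohomogeneity one manifolds}, arXiv:2602.03946.

\bibitem{smith} R.~T.~Smith, \emph{Harmonic mappings of spheres}, Amer. J. Math. \textbf{97} (1975), 364--385.

\bibitem{urakawa} H.~Urakawa, \emph{Equivariant harmonic maps between compact Riemannian manifolds of cohomogeneity $1$}, Michigan Math. J. \textbf{40} (1993), 27--51.

\bibitem{wang} X.~Wang, \emph{Degrees of maps between $S^3$-bundles over $S^5$}, arXiv:1810.10154.

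\end{thebibliography}

\end{document}
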